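\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=24cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\geo}{\partial_{\infty}}
\newcommand{\taumod}{\tau_{mod}}
\newcommand{\Flagt}{\operatorname{Flag}_{\tau_{mod}}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{Comparing relative characterizations of Anosov subgroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapovich and Leeb which compares the
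relative versions of the Anosov condition.
Finsler-straightness is reduced to the antipodality of flag limits by a single
compactness argument.
The assertions about uniform regularity and about Zariski dense subgroups are
derived from the linear action of a Levi subgroup on an open Schubert cell.
\end{abstract}

\tableofcontents

\section{Introduction}

A geometrically finite Kleinian group can be recognized in two places.
Ahlfors \cite{Ah} looked inside hyperbolic space, at fundamental polyhedra.
Beardon and Maskit \cite{BM} looked at the sphere at infinity, where the
criterion is that every limit point be conical or bounded parabolic.
Both viewpoints persist in higher rank.
The Anosov subgroups of Labourie \cite{La} and Guichard--Wienhard \cite{GW},
which generalize the geometrically finite groups without cusps, were
characterized by Kapovich, Leeb and Porti \cite{KLP} through the shape of their
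orbits in the symmetric space and also through their dynamics on a flag manifold.

Kapovich and Leeb \cite{KL2} extended these characterizations to groups with
cusps. Their conditions on orbits are called {\em relatively Morse} and
{\em relatively Finsler-straight}, see Definitions~\ref{dfn:morse}
and~\ref{dfn:straight}. Their conditions at infinity are called
{\em relatively asymptotically embedded}, {\em relatively boundary embedded} and
{\em relatively RCA}, see Definitions~\ref{dfn:ae}, \ref{dfn:be}
and~\ref{dfn:rca}.
We reprove their main result \cite[Theorem 9.1]{KL2}, for all symmetric spaces of
noncompact type and including the elementary subgroups.
It is stated as Theorem~\ref{thm:main} and displayed in the following diagram,
where the word ``relatively'' is omitted.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccc}
\fbox{Morse}&&&&\\
\Downarrow&&&&\\
\fbox{uniformly Finsler-straight}&\Longleftrightarrow&
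\fbox{\parbox{6cm}{\centering asymptotically embedded with\\
uniformly regular peripherals}}&&\\
\Downarrow&&\Downarrow&&\\
\fbox{Finsler-straight}&\Longleftrightarrow&\fbox{asymptotically embedded}
&\Longleftrightarrow&\fbox{RCA}\\
&&\Downarrow\quad\Uparrow\makebox[0pt][l]{\scriptsize\ if Zariski dense}&&\\
&&\fbox{boundary embedded}&&
\end{array}
\]

The simplifications concern the three implications which lead from a boundary map
to information about orbits.

\begin{enumerate}
\item {\em Straightness.}
In \cite[\S 8.2.2]{KL2}, triples of orbit points are placed along complete
geodesics and controlled successively with respect to parallel sets, Weyl cones
and diamonds. We observe instead that a sequence of triples $(x_n,o,x_n')$ with
flag convergent ends is straight exactly when the two limits are antipodal
(Proposition~\ref{prop:triples}). Straightness of an orbit then follows by
passing to a subsequence (Proposition~\ref{prop:criterion}).

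\item {\em Uniform regularity.}
In \cite[\S\S 6.2, 8.2.3, 8.2.4]{KL2}, this rests on approximating entire
``holey lines'' by uniformly regular Finsler geodesics.
We never align more than three points. The function which measures regularity is
superadditive along Finsler geodesics, because there it is minus the logarithm of
an operator norm. Hence a shortest element violating a linear lower bound for it
cannot be cut into two long pieces, and so is almost peripheral
(Theorem~\ref{thm:uniform}).

\item {\em Zariski dense subgroups.}
Here \cite{KL2} quotes regularity from \cite[Theorem 9.6]{KL1}.
We deduce it from the fact that a linear map which is constant on a Zariski dense
set vanishes (Theorem~\ref{thm:zariski}).
\end{enumerate}

No result of \cite{KL2} is assumed. Apart from standard material on symmetric
spaces and hyperbolic spaces, we quote the description of Finsler geodesics by
Weyl cones \cite[Lemma 5.10]{KL1} and the dynamical characterization of abstract
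relatively hyperbolic groups (Theorem~\ref{thm:yaman}). The latter is used only
for the equivalence with the RCA condition. It plays the same role in \cite{KL2},
and we claim no simplification of that step.

Several ideas are taken from earlier work. Our passage from straightness to
boundary maps is a condensed form of the shadowing argument in
\cite[\S 6.3.3]{KL2}, and the two necessary conditions for straightness in
Proposition~\ref{prop:triples} occur in \cite[\S 6]{KL2}.
Proposition~\ref{prop:limitmap} follows \cite[\S 7.1]{KL2}, compare
\cite[Proposition 4.4]{ZZ}.
The contraction dynamics in section~\ref{sec:flag} is classical, see
\cite{Be} and \cite[\S 4]{KLP}, and our superadditivity inequality is a geometric
relative of the estimates for singular values of transverse products in
\cite[Appendix A]{BPS}.
Regularity criteria related to Theorem~\ref{thm:zariski} appear in
\cite{GW,KL1,DK,ZZ}, and set-valued boundary maps like the one in
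section~\ref{sec:ae} were studied by Weisman \cite{We} and Wang \cite{Wa1}.

More is now known about the top of the diagram. The singular value estimates of
Zhu and Zimmer \cite{ZZ} imply that relatively asymptotically embedded subgroups
are always uniformly regular. This stronger statement, which we neither use nor
reprove, relies on a structure theory for the peripheral subgroups and on the
construction of contracting flows. Wang \cite{Wa2} has constructed a relatively
asymptotically embedded subgroup which is not relatively Morse.

\section{Conventions and preliminaries}

\subsection{Groups and sequences}

The group $\Ga$ is always {\em infinite}. (Finite subgroups, with a point as
their Gromov model, trivially satisfy all the conditions in the diagram.)
We write $\ga_n\to\infty$ if the sequence $(\ga_n)$ leaves every finite subset of
$\Ga$. A sequence in a metric space {\em diverges} if it leaves every bounded
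subset. ``After extraction'' means after passing to a subsequence.

\subsection{Convergence dynamics}

An action of $\Ga$ by homeomorphisms of a compact metrizable space $Z$ is a
{\em convergence action} if every sequence $\ga_n\to\infty$ converges, after
extraction, to a constant map locally uniformly on the complement of one point.
A point $z\in Z$ is {\em conical} if there are $z'\neq z$ and $\ga_n\to\infty$
such that the pairs $(\ga_n^{-1}z,\ga_n^{-1}z')$ stay away from the diagonal.
It is {\em bounded parabolic} if its stabilizer acts properly discontinuously and
cocompactly on $Z-\{z\}$. We say that the action satisfies the
{\em Beardon--Maskit condition} if every point is of one of these two kinds and
the bounded parabolic points have finitely generated stabilizers.

\section{Some facts about hyperbolic spaces and groups}

\subsection{Hyperbolic spaces}

Let $Y$ be a proper geodesic Gromov hyperbolic space with ideal boundary $\geo Y$
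and base point $y$.

\begin{dfn}[Straight triples]
A triple in $Y$ is {\em $D$-straight} if, after moving each point by at most $D$,
its points lie in the given order on a geodesic. A sequence of triples is
{\em straight} if its members are $D$-straight for a common $D$.
\end{dfn}

We use three standard facts, see \cite[Chapter III.H]{BH} and \cite{Tu1}.
Here $\eta,\eta'\in\geo Y$.
\begin{enumerate}
\item[(H1)] If $y_n\to\eta$ and $y_n'\to\eta'$, then the sequence $(y_n,y,y_n')$
is straight if and only if $\eta\neq\eta'$.
\item[(H2)] If $y_n\to\eta$, then each point of a ray $y\eta$ is, for all large
$n$, within a distance depending only on $Y$ of the segments $yy_n$.
\item[(H3)] If isometries $\ga_n$ satisfy $\ga_ny\to\eta$ and
$\ga_n^{-1}y\to\eta'$, then $\ga_n\xi\to\eta$ for all $\xi\in\geo Y-\{\eta'\}$.
\end{enumerate}

A {\em horofunction} at $\zeta\in\geo Y$ is a function $h:Y\to\R$ which, up to a
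uniform additive error, is $1$-Lipschitz and decreases with unit speed along all
rays asymptotic to $\zeta$. A {\em horoball} centered at $\zeta$ is a set lying
between $\{h\le0\}$ and $\{h\le c\}$, for a uniform constant $c$.
Its only accumulation point in $\geo Y$ is $\zeta$.

\subsection{Gromov models}

\begin{dfn}[Gromov model]
A {\em Gromov model} of $\Ga$ is a space $Y$ as above, with a properly
discontinuous isometric $\Ga$-action and an invariant family of disjoint open
horoballs, such that:

(i) $Y$ is a horoball, or all its points are uniformly close to geodesic lines;

(ii) $\Ga$ acts cocompactly on the complement $Y^{th}$ of the horoballs in the
family;

(iii) the stabilizers of these horoballs are infinite and finitely generated.

\noindent
These horoballs and their stabilizers are called {\em peripheral}, and $\Ga$ is
called {\em hyperbolic relative to} the peripheral subgroups.
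\end{dfn}

We take $y\in Y^{th}$ and fix $\rho$ such that each point of $Y^{th}$ is within
distance $\rho$ of $\Ga y$.\footnote{If one admits $Y^{th}=\emptyset$, then $Y$ is
a single peripheral horoball and $\Ga$ itself is peripheral. The steps below
which mention $Y^{th}$ are then trivial.}
Since the peripheral horoballs are open and disjoint, their boundaries lie in
$Y^{th}$, and a connected set which misses $Y^{th}$ lies in one of them.

\begin{lem}\label{lem:model}
(i) A bounded set meets only finitely many peripheral horoballs.

(ii) Let $B$ be a peripheral horoball with stabilizer $\Pi$. If the points
$\ga_ny$ have bounded distance from $B$, then after extraction
$\ga_n=\pi_n\phi$ with $\pi_n\in\Pi$ and a fixed $\phi\in\Ga$.

(iii) If $\eta\in\geo Y$ is the center of such a horoball $B$, then $\Pi y$
accumulates exactly at $\eta$. Otherwise, $\Ga y$ contains a divergent sequence
at bounded distance from a ray $y\eta$.
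\end{lem}
\begin{proof}
(i) Start at any point of a horoball and travel towards its center. After a
uniformly bounded time one reaches the center of a unit ball contained in the
horoball. By properness, a bounded set contains only finitely many disjoint unit
balls.

(ii) The horoballs $\ga_n^{-1}B$ meet a bounded set. After extraction they
coincide, and we put $\phi=\ga_1$.

(iii) In the first case, $\Pi y$ is unbounded and has bounded distance from $B$.
In the second case, no subray of $y\eta$ lies in a peripheral horoball, so every
subray meets $Y^{th}$.
\end{proof}

The next theorem is needed only in section~\ref{sec:rca}.

\begin{thm}[Bowditch, Tukia, Yaman]\label{thm:yaman}
A convergence action of $\Ga$ on a nonempty perfect compact metrizable space $Z$
satisfies the Beardon--Maskit condition if and only if $Z$ is equivariantly
homeomorphic to the ideal boundary of a Gromov model of $\Ga$.
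\end{thm}

For ``if'' see \cite[\S 6]{Bo}. The converse is Yaman's theorem \cite{Y}; its
hypothesis that the bounded parabolic points form finitely many orbits is
automatic by \cite[Theorem 1B]{Tu2}. Some formulations ask for an element of
infinite order in each parabolic stabilizer. For linear groups, such as ours,
Selberg's lemma provides one.

\section{Some linear algebra on flag manifolds}\label{sec:flag}

\subsection{Standing notation}

For the material of this subsection see \cite{E}, \cite[Chapter VII]{Kn} and
\cite[\S 2]{KLP}.

Let $X$ be a symmetric space of noncompact type and $G$ its group of type
preserving isometries. We fix a face $\taumod$ of the model spherical chamber
which is invariant under the opposition involution, and we omit it from the
terminology. The simplices of type $\taumod$ in $\geo X$ form the compact flag
manifold $\Flagt$. The {\em antipodal} pairs, those exchanged by a point
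reflection of $X$, form an open $G$-orbit in $\Flagt\times\Flagt$ disjoint from
the diagonal. A subset of $\Flagt$ is antipodal if its distinct points are, and a
map into $\Flagt$ is antipodal if distinct points have antipodal images.
The {\em Weyl cone} $V(x,\tau)$ is the union of the rays from $x\in X$ which are
asymptotic to points of chambers containing $\tau\in\Flagt$.

Fix $o\in X$ with stabilizer $K$, a maximal flat $\exp(\mathfrak a)o$ and a closed
Weyl chamber $\De\subset\mathfrak a$. Put $A^+=\exp\De$. Then $G=KA^+K$, and the
$\De$-valued distance is given by $d_\De(go,g\exp(v)o)=v$ for $g\in G$ and
$v\in\De$. Let $S$ be the set of simple roots which do not vanish identically on
$\taumod$, and put
\[
\gap(x,x')=\min_{\alpha\in S}\alpha\bigl(d_\De(x,x')\bigr),\qquad
\gap(g)=\gap(o,go).
\]
Up to a bounded factor, this is the distance from $d_\De(x,x')$ to the union of
the walls of $\De$ not containing $\taumod$, which is the quantity used in
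\cite{KL2}. The function $\gap$ on $X\times X$ is $G$-invariant and Lipschitz.

Let $\tau_0\in\Flagt$ be the face of the chamber $\geo(A^+o)$, and let
$\hat\tau_0$ be its image under the reflection at $o$. The common stabilizer $L$
of $\tau_0$ and $\hat\tau_0$ is a Levi subgroup, and $M=K\cap L$ is the stabilizer
of $\tau_0$ in $K$. With $L^+=MA^+M$, we have
\begin{equation}\label{eq:cones}
V(o,\tau_0)=L^+o,\qquad V(o,\hat\tau_0)=(L^+)^{-1}o .
\end{equation}
The {\em parallel set} of the antipodal pair $(g\hat\tau_0,g\tau_0)$ is $gLo$.

Let $C\subset\Flagt$ be the open dense Schubert cell of simplices antipodal to
$\hat\tau_0$. It is parameterized by
\begin{equation}\label{eq:chart}
\bigoplus_\lambda\mathfrak g_{-\lambda}\stackrel{\cong}{\longrightarrow}C,
\qquad u\mapsto\exp(u)\tau_0,
\end{equation}
where $\lambda$ runs through the positive roots which involve a simple root from
$S$. We use this chart to regard $C$ as a {\em euclidean vector space} with origin
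$\tau_0$, the inner product being the standard $K$-invariant one on
$\mathfrak g$. Then $L$ acts on $C$ linearly, by the adjoint representation.
The group $M$ acts orthogonally, and $\exp(v)$, $v\in\mathfrak a$, acts on the
mutually orthogonal summands by the scalars $e^{-\lambda(v)}$.
Finally, $\Flagt$ is an irreducible real algebraic variety of positive dimension
on which $G$ acts algebraically and transitively, and \eqref{eq:chart} is an
isomorphism onto a Zariski open subset.

\subsection{The linear action on the open cell}

We write $\|l\|$ for the operator norm of $l\in L$ on $C$.

\begin{lem}\label{lem:norm}
We have $L^+=\{l\in L:\|l\|\le1\}$, and $\|l\|=e^{-\gap(l)}$ for $l\in L^+$.
In particular, $L^+$ is a semigroup and
$\gap(ll')\ge\gap(l)+\gap(l')$ for $l,l'\in L^+$.
\end{lem}
\begin{proof}
By the Cartan decomposition of the reductive group $L$, every $l\in L$ has the
form $m\exp(v)m'$, with $m,m'\in M$ and $\alpha(v)\ge0$ for the simple roots
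$\alpha\notin S$. Then $\|l\|=\max_\lambda e^{-\lambda(v)}$, with $\lambda$ as in
\eqref{eq:chart}. These $\lambda$ include the roots in $S$, so $\|l\|\le1$ forces
$v\in\De$. Conversely, if $v\in\De$, then the maximum is attained at a root in $S$
and equals $e^{-\gap(l)}\le1$. The last assertion follows from
$\|ll'\|\le\|l\|\,\|l'\|$.
\end{proof}

Since the linear maps of norm at most $1$ form a compact set, we obtain:

\begin{cor}\label{cor:limit}
Let $a_n\in A^+$, and let $h_n\to h$ and $h_n'\to h'$ in $G$. After extraction,
$a_n|_C$ converges to a linear map $T:C\to C$, and then
$h_na_nh_n'\to h\circ T\circ h'$ locally uniformly on $(h')^{-1}C$.
Moreover, $T=0$ if and only if $\gap(a_n)\to\infty$ along the subsequence. In this
case the limit map is the constant $h\tau_0$.
\end{cor}

\subsection{Regularity and flag convergence}

A divergent sequence $(x_n)$ in $X$ is {\em regular} if $\gap(o,x_n)\to\infty$,
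and {\em uniformly regular} if $\liminf\gap(o,x_n)/d(o,x_n)>0$.
If $\gap(o,x)>0$, there is a unique $\tau(x)\in\Flagt$ with $x\in V(o,\tau(x))$.
We write $x_n\to\tau$, and speak of {\em flag convergence}, if $(x_n)$ is regular
and $\tau(x_n)\to\tau$. Every regular sequence flag converges after extraction.

\begin{lem}\label{lem:flag}
(i) If $g_no\to\tau$ and $g_n^{-1}o\to\tau'$, then the maps $g_n$ converge to the
constant $\tau$ locally uniformly on the set of simplices antipodal to $\tau'$.

(ii) Let $(x_n)$ be regular and at bounded distance from cones $V(p_n,\tau_n)$,
where $(p_n)$ is bounded and $\tau_n\to\tau$. Then $x_n\to\tau$.
\end{lem}
\begin{proof}
Since the hypotheses pass to subsequences, it suffices to prove both claims after
extraction.

(i) Write $g_n=k_na_nk_n'\in KA^+K$, with $k_n\to k$ and $k_n'\to k'$.
By \eqref{eq:cones}, $\tau=k\tau_0$ and $\tau'=(k')^{-1}\hat\tau_0$.
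Now apply Corollary~\ref{cor:limit}.

(ii) Write $x_n=k_na_no$ with $k_n\in K$ and $a_n\in A^+$. Write a nearby point of
$V(p_n,\tau_n)$ as $h_nb_no$, where $b_n\in A^+$, $h_no=p_n$ and
$h_n\tau_0=\tau_n$. Then $k_na_n=h_nb_nh_n'$ with $(h_n)$ and $(h_n')$ bounded,
and $\gap(b_n)\to\infty$. By Corollary~\ref{cor:limit}, after extraction the two
sides converge on dense open sets to the constants $\lim k_n\tau_0$ and $\tau$,
respectively. Hence $\tau(x_n)=k_n\tau_0\to\tau$.
\end{proof}

By (ii), flag convergence is independent of $o$, $G$-equivariant, and unaffected
by bounded perturbations.

A subgroup $\Ga<G$ is {\em (uniformly) regular} if $(\ga_no)$ is (uniformly)
regular whenever $\ga_n\to\infty$. It is then discrete, and the flag limits of
these sequences form a nonempty compact invariant set
$\La=\La(\Ga)\subset\Flagt$, the {\em limit set}. A regular subgroup is called
{\em antipodal} if $\La$ is.

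\section{Finsler-straight triples and maps}

\subsection{Triples}

The {\em Finsler geodesics} in $X$ are the geodesics of the pseudo-metric
$\langle d_\De,\bar\theta\rangle$, where $\bar\theta$ is an interior point of
$\taumod$. We call a triple $(x_-,x,x_+)$ {\em aligned} if its points lie in this
order on a Finsler geodesic. By \cite[Lemma 5.10]{KL1}, this means that $x$ lies
in the parallel set of an antipodal pair $(\tau_-,\tau_+)$ with
$x_\pm\in V(x,\tau_\pm)$. In view of \eqref{eq:cones}, the aligned triples are
those of the form
\begin{equation}\label{eq:aligned}
g\cdot(l^{-1}o,\ o,\ l'o),\qquad\text{equivalently, of the form}\qquad
g\cdot(o,\ lo,\ ll'o),
\end{equation}
with $g\in G$ and $l,l'\in L^+$. We need nothing else about Finsler geodesics.

\begin{dfn}[Finsler-straight triples]
A triple in $X$ is {\em $d$-straight} if it becomes aligned after moving each
point by at most $d$. A sequence of triples is {\em straight} if its members are
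$d$-straight for a common $d$.
\end{dfn}

A triple with two equal consecutive points is aligned. Hence a triple with two
consecutive points at distance at most $d$ is $d$-straight.

Lemma~\ref{lem:norm} and \eqref{eq:aligned} give the next inequality with $c=0$
for aligned triples. The general case follows because $\gap$ is Lipschitz.

\begin{lem}[Superadditivity]\label{lem:super}
For every $d$ there is $c\ge0$ such that all $d$-straight triples satisfy
\[
\gap(x_-,x_+)\ge\gap(x_-,x)+\gap(x,x_+)-c .
\]
\end{lem}

The following proposition links straightness with the geometry at infinity.

\begin{prop}\label{prop:triples}
Let $x_n\to\tau$ and $x_n'\to\tau'$.

(i) The sequence $(x_n,o,x_n')$ is straight if and only if $\tau$ and $\tau'$ are
antipodal.

(ii) If the sequence $(o,x_n,x_n')$ is straight, then $\tau=\tau'$.
\end{prop}
\begin{proof}
(i) Suppose that $\tau$ and $\tau'$ are antipodal. The antipodal pairs form an
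open $G$-orbit, so for large $n$
\[
(\tau(x_n),\tau(x_n'))=(g_n\hat\tau_0,g_n\tau_0)
\]
with a bounded sequence $(g_n)$ in $G$. The distance between asymptotic rays in
$X$ is nonincreasing. Since $x_n\in V(o,g_n\hat\tau_0)$, it follows that $x_n$ is
within distance $d(o,g_no)$ of $V(g_no,g_n\hat\tau_0)=g_n(L^+)^{-1}o$.
Likewise, $x_n'$ is within this distance of $g_nL^+o$. By \eqref{eq:aligned}, the
triple $(x_n,o,x_n')$ is $d(o,g_no)$-straight. The finitely many remaining triples
only affect the constant.

Conversely, let the triples have bounded distance from aligned triples
$g_n(l_n^{-1}o,o,l_n'o)$. Then $(g_n)$ is bounded, so $g_n\to g$ after extraction.
Lemma~\ref{lem:flag}(ii) gives $(\tau,\tau')=(g\hat\tau_0,g\tau_0)$.

(ii) Let the triples have bounded distance from aligned triples
$g_n(o,l_no,l_nl_n'o)$. Again $g_n\to g$ after extraction. As $L^+$ is a
semigroup, the last two points both lie in $g_nL^+o=V(g_no,g_n\tau_0)$.
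Lemma~\ref{lem:flag}(ii) gives $\tau=g\tau_0=\tau'$.
\end{proof}

\subsection{Maps}

\begin{dfn}[Finsler-straight maps]
A map $f:E\to X$ on a subset $E\subset Y$ is {\em straight} if for every $D$ there
is $d$ such that the images of $D$-straight triples are $d$-straight.
\end{dfn}

\begin{lem}\label{lem:conical}
Let $f:E\to X$ be a straight map with $f(y)=o$ which takes divergent sequences to
regular ones. Suppose that $E$ contains a divergent sequence $(z_n)$ at bounded
distance from a ray $y\eta$. Then there is $\tau\in\Flagt$ such that
$f(y_n)\to\tau$ for all sequences $y_n\to\eta$ in $E$.
\end{lem}
\begin{proof}
After extraction, $f(z_n)\to\tau$. It suffices to show that $y_n\to\eta$ and
$f(y_n)\to\tau'$ imply $\tau'=\tau$. By (H2), the sequence $(y,z_n,y_n)$ becomes
straight when $(y_n)$ is replaced with a suitable subsequence. Its image is then
straight, and Proposition~\ref{prop:triples}(ii) applies.
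\end{proof}

\section{Conditions at infinity}

\subsection{Asymptotic embeddings and limit maps}\label{sec:ae}

\begin{dfn}[Relatively asymptotically embedded]\label{dfn:ae}
A subgroup $\Ga<G$ is {\em relatively asymptotically embedded}, with Gromov model
$Y$, if it is regular and antipodal and there is an equivariant homeomorphism
$\geo Y\to\La$.
\end{dfn}

Let $\Ga<G$ be any regular subgroup with a Gromov model $Y$. For $\eta\in\geo Y$
put
\[
F(\eta)=\{\tau\in\Flagt:\ \ga_ny\to\eta\text{ and }\ga_no\to\tau
\text{ for some sequence }(\ga_n)\text{ in }\Ga\}.
\]
These sets are nonempty by Lemma~\ref{lem:model}(iii). They depend equivariantly
on $\eta$, and their union is $\La$.

\begin{dfn}[Limit map]
A subgroup $\Ga<G$ with Gromov model $Y$ has a {\em limit map} on $\geo Y$ if it is
regular and there is an antipodal map $\beta:\geo Y\to\Flagt$ with
$F(\eta)=\{\beta(\eta)\}$ for all $\eta$. The last condition says that
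$\ga_ny\to\eta$ implies $\ga_no\to\beta(\eta)$.
\end{dfn}

Limit sets with two points require a separate argument.

\begin{lem}\label{lem:two}
Let $\Ga<G$ be regular and antipodal with $|\La|=2$. Then $\Ga$ is virtually
cyclic, and it has a limit map for every Gromov model with $|\geo Y|=2$.
\end{lem}
\begin{proof}
After conjugating, $\La=\{\tau_0,\hat\tau_0\}$, so $\Ga_0=\Ga\cap L$ has index at
most two in $\Ga$. Consider the homomorphism $\chi:\Ga_0\to\R$ given by
$\chi(\ga)=-\log|\det(\ga|_C)|$.
Suppose that $\ga_n\in\Ga_0$, $\ga_no\to\tau$ and $\ga_n^{-1}o\to\tau'$. The point
of $\La$ other than $\tau'$ is fixed by all $\ga_n$, so it equals $\tau$ by
Lemma~\ref{lem:flag}(i). If $\tau=\tau_0$, the same lemma gives $\ga_n|_C\to0$, and
hence $\chi(\ga_n)\to+\infty$. If $\tau=\hat\tau_0$, passing to inverses gives
$\chi(\ga_n)\to-\infty$.

Thus $\chi$ is proper. Any $g\in\Ga_0$ with $\chi(g)>0$ therefore generates a
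subgroup of finite index, and it satisfies $g^no\to\tau_0$ and
$g^{-n}o\to\hat\tau_0$ as $n\to+\infty$. The orbit $\langle g\rangle y$ accumulates
at both points of $\geo Y$, because $\Ga y$ does. So $g$ is a hyperbolic isometry
of $Y$, and $g^{\pm n}y\to\eta_\pm$ with $\eta_+\neq\eta_-$. Since
$\langle g\rangle$ has finite index, $F(\eta_+)=\{\tau_0\}$ and
$F(\eta_-)=\{\hat\tau_0\}$.
\end{proof}

\begin{prop}\label{prop:limitmap}
A subgroup $\Ga<G$ is relatively asymptotically embedded with Gromov model $Y$ if
and only if it has a limit map on $\geo Y$.
\end{prop}
\begin{proof}
A limit map $\beta$ is an equivariant antipodal bijection onto $\La$, so we only
need its continuity. Metrize $Y\sqcup\geo Y$ and $\Flagt$. Given $\eta_n\to\eta$,
choose $\ga_n$ with $\ga_ny$ within $1/n$ of $\eta_n$ and $\tau(\ga_no)$ within
$1/n$ of $\beta(\eta_n)$. Then $\ga_ny\to\eta$, hence $\ga_no\to\beta(\eta)$, and
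hence $\beta(\eta_n)\to\beta(\eta)$.

Conversely, let $\Ga$ be regular and antipodal, and let $\beta:\geo Y\to\La$ be an
equivariant homeomorphism. The case $|\La|=1$ is trivial, and the case $|\La|=2$ is
Lemma~\ref{lem:two}. Let $|\La|\ge3$, and suppose that $\ga_ny\to\eta$ and
$\ga_no\to\tau$. After extraction, $\ga_n^{-1}y\to\eta'$ and
$\ga_n^{-1}o\to\tau'$. Choose $\xi\in\geo Y$ with $\xi\neq\eta'$ and
$\beta(\xi)\neq\tau'$. By Lemma~\ref{lem:flag}(i) and (H3),
\[
\tau=\lim\ga_n\beta(\xi)=\lim\beta(\ga_n\xi)=\beta(\eta).\qedhere
\]
\end{proof}

\subsection{Boundary embeddings of Zariski dense subgroups}

\begin{dfn}[Relatively boundary embedded]\label{dfn:be}
A discrete subgroup $\Ga<G$ is {\em relatively boundary embedded} if it has a
Gromov model $Y$ and an equivariant antipodal embedding $\beta:\geo Y\to\Flagt$.
\end{dfn}

\begin{thm}\label{thm:zariski}
If such a subgroup is Zariski dense in $G$, then it is regular and $\beta$ is a
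limit map.
\end{thm}
\begin{proof}
Let $\ga_n\to\infty$ and write $\ga_n=k_na_nk_n'\in KA^+K$. After extraction,
$\ga_ny\to\eta$, $\ga_n^{-1}y\to\eta'$, $k_n\to k$, $k_n'\to k'$ and $a_n|_C\to T$.
By Corollary~\ref{cor:limit}, $\ga_n\to k\circ T\circ k'$ on $(k')^{-1}C$.
By (H3), $\ga_n\to\beta(\eta)$ pointwise on $\beta(\geo Y-\{\eta'\})$.
Therefore $T$ has the constant value $k^{-1}\beta(\eta)$ on the set
\[
C\cap k'\beta(\geo Y-\{\eta'\}).
\]
This set is Zariski dense in $C$. Indeed, $\beta(\geo Y)$ contains a $\Ga$-orbit,
so it is Zariski dense in the irreducible variety $\Flagt$, and we have only
translated it and intersected it with a nonempty Zariski open set.
Since $T$ is linear, it follows that $T=0$ and $\beta(\eta)=k\tau_0$.
This means that $(\ga_no)$ is regular and flag converges to $\beta(\eta)$.
As every sequence $\ga_n\to\infty$ has such a subsequence, the theorem follows.
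\end{proof}

\subsection{The Beardon--Maskit condition on the limit set}\label{sec:rca}

By Lemma~\ref{lem:flag}(i), a regular antipodal subgroup acts on $\La$ as a
convergence group.

\begin{dfn}[Relatively RCA]\label{dfn:rca}
A subgroup $\Ga<G$ is {\em relatively RCA} if it is regular and antipodal and its
action on $\La$ satisfies the Beardon--Maskit condition.
\end{dfn}

\begin{thm}\label{thm:rca}
The relatively RCA subgroups are exactly the relatively asymptotically embedded
ones.
\end{thm}
\begin{proof}
Let $\Ga$ be regular and antipodal, and suppose first that $|\La|\ge3$.
Given $\tau\in\La$, choose $\ga_n$ with $\ga_no\to\tau$ and
$\ga_n^{-1}o\to\tau'$. The images under $\ga_n$ of two points of $\La-\{\tau'\}$
are distinct and converge to $\tau$. Thus $\La$ is perfect, and
Theorem~\ref{thm:yaman} gives the equivalence.

If $|\La|=2$, both properties hold. The two limit points are conical and not
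bounded parabolic, and Lemma~\ref{lem:two} and Proposition~\ref{prop:limitmap}
apply to a Cayley graph of $\Ga$.

If $|\La|=1$, the RCA condition says that $\Ga$ is finitely generated. This is
equivalent to having a Gromov model with one ideal point. In such a model, $\Ga$
is either peripheral or cocompact, and hence finitely generated. Conversely, one
can take the combinatorial horoball over a Cayley graph \cite[\S 3]{GM}.
\end{proof}

\section{Conditions on the orbits}

\subsection{Morse embeddings of Gromov models}

Let $\Theta$ be a compact set of directions in $\De$ on which all roots in $S$ are
positive. A Finsler geodesic is {\em $\Theta$-regular} if the $\De$-distances
between its points lie in the cone over $\Theta$. Along it we then have
$\gap(x,x')\ge\epsilon\, d(x,x')$, where $\epsilon=\epsilon(\Theta)>0$.

\begin{dfn}[Relatively Morse]\label{dfn:morse}
A subgroup $\Ga<G$ is {\em relatively Morse} if it has a Gromov model $Y$ and an
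equivariant quasiisometric embedding $f:Y\to X$ with the following property, for
some $\Theta$. The image of each ordered triple on a geodesic of $Y$ is uniformly
close to an ordered triple on a $\Theta$-regular Finsler geodesic.
\end{dfn}

\begin{prop}\label{prop:morse}
In this situation $f$ is straight, $\Ga$ is uniformly regular, and every
peripheral subgroup has exactly one limit point in $\Flagt$.
\end{prop}
\begin{proof}
We may take $o=f(y)$. The map $f$ is coarsely Lipschitz and takes $0$-straight
triples to $d$-straight ones for a fixed $d$, so it is straight.
Moreover, $\gap(o,f(z))\ge\epsilon\, d(o,f(z))-c$ for all $z\in Y$ and some
constant $c$. Hence $f$ takes divergent sequences to uniformly regular ones, and
$\Ga$ is uniformly regular. If $\Pi$ is peripheral, then $\Pi y$ accumulates at a
single point $\zeta\in\geo Y$. Lemma~\ref{lem:conical}, applied to $E=Y$ and
$\zeta$, shows that $\Pi o=f(\Pi y)$ has a single flag limit.
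\end{proof}

\subsection{Finsler-straight orbits}

Let $\Ga<G$ be a subgroup with Gromov model $Y$. We choose $o$ to be fixed by the
finite stabilizer of $y$, so that the {\em orbit map}
\[
f:\Ga y\to X,\qquad \ga y\mapsto\ga o,
\]
is defined. Its straightness does not depend on the base points.

\begin{dfn}[Relatively Finsler-straight]\label{dfn:straight}
A subgroup $\Ga<G$ is {\em relatively Finsler-straight}, with Gromov model $Y$, if
it is regular, the orbit map is straight, and $|\La(\Pi)|=1$ for all peripheral
subgroups $\Pi$. If $\Ga$ is also uniformly regular, it is called
{\em relatively uniformly Finsler-straight}.
\end{dfn}

The condition on the peripheral subgroups is called having
{\em tied-up horospheres} in \cite{KL2}.

\subsubsection{From straightness to limit maps and back}

\begin{prop}\label{prop:criterion}
Let $\Ga$ be regular. The orbit map is straight if and only if, for all
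$\eta\neq\eta'$ in $\geo Y$, each simplex in $F(\eta)$ is antipodal to each simplex
in $F(\eta')$.
\end{prop}
\begin{proof}
The condition is necessary by (H1) and Proposition~\ref{prop:triples}(i).

Suppose that the orbit map is not straight. By equivariance, there is a straight
sequence $(\ga_ny,y,\ga_n'y)$ such that $(\ga_no,o,\ga_n'o)$ is not $n$-straight.
Then $d(o,\ga_no)$ and $d(o,\ga_n'o)$ exceed $n$, so $\ga_n,\ga_n'\to\infty$.
After extraction,
\[
\ga_ny\to\eta,\qquad\ga_n'y\to\eta',\qquad
\ga_no\to\tau\in F(\eta),\qquad\ga_n'o\to\tau'\in F(\eta').
\]
By (H1), $\eta\neq\eta'$. By Proposition~\ref{prop:triples}(i), $\tau$ and $\tau'$
are not antipodal.
\end{proof}

\begin{thm}\label{thm:straight}
A subgroup $\Ga<G$ is relatively Finsler-straight with Gromov model $Y$ if and only
if it has a limit map on $\geo Y$.
\end{thm}
\begin{proof}
If there is a limit map, then the orbit map is straight by the proposition.
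The stabilizer $\Pi$ of a peripheral horoball with center $\zeta$ satisfies
$\La(\Pi)\subset F(\zeta)$, so it has one limit point.

Conversely, let $\Ga$ be relatively Finsler-straight. By the proposition, we only
have to show that each $F(\eta)$ is a singleton. If $\eta$ is not the center of a
peripheral horoball, this follows from Lemmas~\ref{lem:model}(iii)
and~\ref{lem:conical}.

Let $\eta$ be the center of a peripheral horoball $B$ with stabilizer $\Pi$, and
let $\La(\Pi)=\{\tau_\Pi\}$. Suppose that $\ga_ny\to\eta$ and $\ga_no\to\tau$.
By (H2), after extraction the segments from $y$ to $\ga_ny$ contain points $z_n$
which diverge at bounded distance from a ray $y\eta$. Horofunctions at $\eta$ tend
to $-\infty$ along $(z_n)$, so $z_n\in B$ for large $n$. Since $\ga_ny\notin B$,
the segment meets $\partial B\subset Y^{th}$ beyond $z_n$. Choose $\ga_n'y$ within
distance $\rho$ of such an intersection point. Then $\ga_n'\to\infty$, and the
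triples $(y,\ga_n'y,\ga_ny)$ are $\rho$-straight.
By Lemma~\ref{lem:model}(ii), after extraction $\ga_n'o$ has bounded distance from
$\Pi o$, so $\ga_n'o\to\tau_\Pi$. Now Proposition~\ref{prop:triples}(ii) gives
$\tau=\tau_\Pi$.
\end{proof}

\subsubsection{From the peripheral subgroups to uniform regularity}

\begin{thm}\label{thm:uniform}
Let $\Ga<G$ be a regular subgroup with a Gromov model whose orbit map is straight.
If all peripheral subgroups are uniformly regular, then so is $\Ga$.
\end{thm}
\begin{proof}
Write $|\ga|_X=d(o,\ga o)$ and $|\ga|_Y=d(y,\ga y)$. By straightness and
Lemma~\ref{lem:super}, there is $c\ge0$ such that
\begin{equation}\label{eq:super}
\gap(\ga'\ga'')\ge\gap(\ga')+\gap(\ga'')-c
\end{equation}
whenever $(y,\ga'y,\ga'\ga''y)$ is $\rho$-straight. By regularity, there is $R>0$
such that $\gap(\ga)\ge c+1$ whenever $|\ga|_Y\ge R$.

Suppose that $\Ga$ is not uniformly regular. Then for every $n$ the inequality
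\begin{equation}\label{eq:good}
\gap(\ga)\ge c+\tfrac1n|\ga|_X
\end{equation}
fails for some $\ga$ with $|\ga|_Y\ge R$. Among these elements, choose $\ga_n$ with
$|\ga_n|_Y$ minimal. From $\gap(\ga_n)\ge c+1$ we get $|\ga_n|_X>n$, and therefore
\begin{equation}\label{eq:bad}
\ga_n\to\infty,\qquad\frac{\gap(\ga_n)}{|\ga_n|_X}<\frac{c+1}{n}.
\end{equation}

Join $y$ to $\ga_ny$ by a geodesic, and let $s_n$ be the subsegment of points at
distance at least $R+\rho$ from both ends. It is nonempty for large $n$.
We claim that it misses $Y^{th}$. Otherwise it passes within distance $\rho$ of an
orbit point $\ga'y$. Write $\ga_n=\ga'\ga''$. Both $|\ga'|_Y$ and $|\ga''|_Y$ lie
between $R$ and $|\ga_n|_Y-R$, so by minimality $\ga'$ and $\ga''$ satisfy
\eqref{eq:good}. Then \eqref{eq:super} yields
\[
\gap(\ga_n)\ge c+\tfrac1n\bigl(|\ga'|_X+|\ga''|_X\bigr)\ge c+\tfrac1n|\ga_n|_X,
\]
contrary to the choice of $\ga_n$.

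Thus $s_n$ lies in a peripheral horoball, which is within distance $R+\rho$ of both
$y$ and $\ga_ny$. By Lemma~\ref{lem:model}(i), after extraction this horoball is
independent of $n$. By Lemma~\ref{lem:model}(ii), we may assume that
$\ga_n=\pi_n\phi$ with $\pi_n$ in its stabilizer $\Pi$. The distance
$d(\ga_no,\pi_no)$ is constant, so \eqref{eq:bad} contradicts the uniform
regularity of $\Pi$.
\end{proof}

\section{Comparing the conditions}

We can now assemble the main theorem.

\begin{thm}[Kapovich--Leeb]\label{thm:main}
Let $\Ga<G$ be a subgroup.

(i) If $\Ga$ is relatively Morse, then it is relatively uniformly Finsler-straight.

(ii) $\Ga$ is relatively Finsler-straight if and only if it is relatively
asymptotically embedded, if and only if it is relatively RCA.

(iii) $\Ga$ is relatively asymptotically embedded with uniformly regular peripheral
subgroups if and only if it is relatively uniformly Finsler-straight.

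(iv) If $\Ga$ is Zariski dense and relatively boundary embedded, then it is
relatively asymptotically embedded.
\end{thm}
\begin{proof}
(i) This is Proposition~\ref{prop:morse}, since the Morse embedding restricts to
an orbit map.

(ii) By Theorem~\ref{thm:straight} and Proposition~\ref{prop:limitmap}, for a given
Gromov model each of the first two properties is equivalent to the existence of a
limit map. The remaining equivalence is Theorem~\ref{thm:rca}.

(iii) The first equivalence in (ii) preserves the Gromov model, and hence the
peripheral subgroups. Uniform regularity passes from these subgroups to $\Ga$ by
Theorem~\ref{thm:uniform}, and trivially in the other direction.

(iv) Combine Theorem~\ref{thm:zariski} with Proposition~\ref{prop:limitmap}.
\end{proof}

\end{document}
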